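\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Entire self-shrinking graphs]{On the Bernstein problem for self-shrinking graphs in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bernstein theorem for self-shrinkers fails in higher codimension: for $n\ge4$ and $m\ge5$ there are infinitely many smooth non-linear entire self-shrinking graphs in $\R^{n+m}$ with bounded gradient. We also obtain a monotone form of the linear growth estimate, and a sharp Bernstein type theorem for space-like graphs which assumes nothing about their derivatives.
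\end{abstract}

\maketitle

\section{Introduction}

Let $X:M^n\to\R^{n+m}$ be an immersion with mean curvature vector $H$. Write $X^T$ and $X^N$ for the tangential and normal parts of the position vector. We call $M$ a \emph{self-shrinker} if
\begin{equation}\label{shr}
H=-X^N .
\end{equation}
In this case $\sqrt{-2t}\,M$, $t<0$, moves by mean curvature. Such flows model the singularities of mean curvature flow \cite{H,CM}.

We are concerned with entire graphs
$$M=\{(x,u(x)):x\in\R^n\},\qquad u=(u^1,\dots,u^m):\R^n\to\R^m,$$
with $u$ smooth. The induced metric is $g_{ij}=\delta_{ij}\pm\sum_\alpha u^\alpha_iu^\alpha_j$. The sign is $+$ in Euclidean space. It is $-$ in the pseudo-Euclidean space of index $m$, where $\ip XX=|x|^2-|u|^2$ and $M$ is assumed to be space-like. In both cases \eqref{shr} is the system
\begin{equation}\label{sys}
\sum_{i,j}g^{ij}u^\alpha_{ij}=x\cdot Du^\alpha-u^\alpha,\qquad \alpha=1,\dots,m.
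\end{equation}

We first recall what is known in Euclidean space. In codimension one, every entire solution is linear. K. Ecker and G. Huisken \cite{EH} proved this under a growth condition, which L. Wang \cite{W} removed. A. Chau, J.Y. Chen and Y. Yuan \cite{CCY} proved the same for Lagrangian graphs. Unlike the Bernstein theorem for minimal graphs, both results hold in every dimension.

For general graphs, let $\lambda_i$ be the singular values of $Du$. Q. Ding and Z. Wang \cite{DW} showed that $u$ is linear if $\lambda_i\lambda_j\le1$ for $i\ne j$, or $\det g\le\beta<9$, or the normal bundle is flat. Q. Ding, Y.L. Xin and L. Yang \cite{DXY} relaxed the second condition to $\det g<9$. H. Qiu and Y.L. Xin \cite{QX} treated graphs of bounded slope with $\lambda_i\lambda_j\le\Lambda<\sqrt2$, and H. Zhou \cite{Z} treated surfaces in $\R^4$ under conditions on the Jacobian. It is natural to ask whether any such hypothesis is needed. To our knowledge, no non-linear entire solution was known.

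In Section 3 we answer this question. Let $\pi:\Sp^3\to\Sp^2$ be the Hopf map. Identify $\R^5$ with the traceless symmetric $3\times3$ matrices, and put
\begin{equation}\label{eta}
\eta=\sqrt{3/2}\,\bigl(\pi\otimes\pi-\tfrac13I\bigr):\Sp^3\to\Sp^4\subset\R^5 .
\end{equation}

\begin{thm}\label{thmA}
For all $n\ge4$ and $m\ge5$, the Euclidean system \eqref{sys} has infinitely many smooth non-linear entire solutions with bounded gradient. More precisely, for $n=4$ and $m=5$ there is a sequence of smooth entire solutions $u_j(x)=f_j(|x|)\,\eta(x/|x|)$ such that

\noindent{\rm(i)} $u_j(0)=0$, $Du_j(0)=0$ and $\sup_j\sup_{\R^4}|Du_j|<\infty$;

\noindent{\rm(ii)} $f_j(r)=c_jr+O(1/r)$ as $r\to\infty$, where $c_j>0$ and $c_j\to\sqrt7/2$;

\noindent{\rm(iii)} $u_j\to\frac{\sqrt7}{2}|x|\,\eta(x/|x|)$ locally uniformly on $\R^4$.
\end{thm}

So the Bernstein theorems above become false if the bounds $1$, $9$ and $\sqrt2$ are replaced by large constants. There is also a consequence for the flow.

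\begin{cor}\label{corA}
There is a smooth mean curvature flow of entire graphs over $\R^4$ in $\R^9$ whose gradient is bounded uniformly in space and time, and which becomes singular in finite time.
\end{cor}

The limit in (iii) is one of the minimal cones of X. Xu, L. Yang and Y. Zhang \cite{XYZ}, who generalized the cones of Lawson and Osserman \cite{LO}. They found an entire minimal graph which oscillates around it. C.-K. Lee \cite{L} derived the equivariant equation for self-similar solutions, and constructed self-expanders for the non-oscillating cones. The idea of obtaining self-shrinkers by shooting near an oscillating cone is known for doubly rotational hypersurfaces; see Ilmanen's lectures \cite{I}. Those hypersurfaces are not entire graphs.

In Section 4 we consider the growth of an arbitrary entire solution in Euclidean space. Ding and Wang \cite{DW} proved
\begin{equation}\label{DWgrowth}
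|u(x)|^2\le\Bigl(\frac{2|x|^2}{3n}+1\Bigr)\Bigl(\sup_{|y|\le2\sqrt{3n}}|u(y)|^2+12n\Bigr).
\end{equation}
By Theorem \ref{thmA}, linear growth is attained by non-linear solutions. We improve \eqref{DWgrowth} as follows.

\begin{thm}\label{thmB}
Let $n\ge2$, and let $u$ be an entire solution of the Euclidean system \eqref{sys}. Then $\max_{|x|=r}|u|^2/(r^2-n+1)$ is non-increasing for $r>\sqrt{n-1}$. In particular,
$$|u(x)|^2\le(|x|^2-n+1)\max_{|y|=\sqrt n}|u(y)|^2\qquad\text{for }|x|\ge\sqrt n .$$
\end{thm}

In the last section we turn to space-like graphs. Put $z=|x|^2-|u|^2$ and $|H|^2=-\ip HH$. Q. Chen and H. Qiu \cite{CQ} proved that complete space-like self-shrinkers are planes. An entire graph need not be complete, and non-linear entire solutions exist \cite{HOW}. Ding and Wang \cite{DW} proved that $u$ is linear if $u(0)=0$ and $\log\det g=o(|x|)$. H. Liu and Y.L. Xin \cite{LX}, and then H. Qiu and L. Sun \cite{QS}, obtained rigidity under weaker growth conditions on $H$ or $(\det g)^{-1}$. For example, in our normalization it suffices by \cite{QS} that $u(0)=0$ and $|H|^2\le Ce^{\alpha z}$ with $\alpha<\frac13+\frac1{3\sqrt n}$.

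\begin{thm}\label{thmC}
Let $u$ be an entire space-like solution of \eqref{sys} in the pseudo-Euclidean space of index $m$. Then $u$ is linear if one of the following holds:

\noindent{\rm(i)} $|x|-|u(x)|\to+\infty$ as $|x|\to\infty$;

\noindent{\rm(ii)} $\liminf_{|x|\to\infty}(|x|-|u(x)|)>0$ and $\int_M|H|^2e^{-z/2}d\mu<\infty$.
\end{thm}

Condition (i) involves no derivatives, and $+\infty$ cannot be replaced by any finite constant. Part (ii) contains the space-like theorem of \cite{DW}, and it extends the range of $\alpha$ above to $\alpha<1$. See Remarks \ref{rem1} and \ref{rem2}.

Some cases remain open. We do not decide the Euclidean Bernstein problem when $n\in\{2,3\}$ and $m\ge2$, or when $n\ge4$ and $m\in\{2,3,4\}$. Nor do we decide whether $u(0)=0$ alone forces a space-like solution to be linear.

The paper is arranged as follows. Section 2 reduces the equivariant system to an ordinary differential equation and collects the formulas for space-like graphs. Sections 3, 4 and 5 prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, respectively.

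\section{The self-shrinking systems}

We begin in Euclidean space, with $n=4$ and $m=5$. The Hopf map multiplies horizontal lengths by $2$, and the map $\omega\mapsto\sqrt{3/2}(\omega\otimes\omega-\frac13I)$ multiplies lengths on $\Sp^2$ by $\sqrt3$. Let $e_1,e_2,e_3$ be an orthonormal frame of $\Sp^3$ with $e_1$ tangent to the Hopf fibres. Then $d\eta(e_1)=0$, while $d\eta(e_2)$ and $d\eta(e_3)$ are orthogonal and have length $\sqrt{12}$. The fibres are geodesics, and the components of $\eta$ are spherical harmonics of degree $4$. Hence
$$\nabla^2\eta(e_1,e_1)=0,\qquad \nabla^2\eta(e_2,e_2)+\nabla^2\eta(e_3,e_3)=-24\eta .$$

Let $u=f(r)\eta(x/r)$ with $r=|x|$. In the Euclidean orthonormal frame $\partial_r,e_1,e_2,e_3$ we have
$$g=\operatorname{diag}\Bigl(1+f'^2,\ 1,\ 1+\frac{12f^2}{r^2},\ 1+\frac{12f^2}{r^2}\Bigr),$$
$$D^2u(\partial_r,\partial_r)=f''\eta,\qquad D^2u(e_a,e_a)=\frac{f'}r\eta+\frac f{r^2}\nabla^2\eta(e_a,e_a).$$
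So for $r>0$ the system \eqref{sys} becomes (cf. \cite{XYZ,L})
\begin{equation}\label{fode}
\frac{f''}{1+f'^2}+\frac{f'}r+\frac{2(rf'-12f)}{r^2+12f^2}=rf'-f .
\end{equation}
Consider the plane curve $(r,f(r))$, with upward unit normal $\mathbf n$ and curvature $\kappa=f''(1+f'^2)^{-3/2}$. Equation \eqref{fode} says that
$$\kappa=\mathbf n\cdot\nabla\log V,\qquad V=r(r^2+12f^2)\,e^{-(r^2+f^2)/2}.$$

Now write the curve as $(r,f)=e^t(\cos\phi(t),\sin\phi(t))$, and put $p=\dot\phi$ and $s=e^{2t}$. Its tangent makes the angle $\phi+\arctan p$ with the $r$-axis, and
$$V=e^{3t-s/2}G(\phi),\qquad G(\phi)=\cos\phi\,(1+11\sin^2\phi).$$
Let
$$b(\phi)=-\frac{G'(\phi)}{G(\phi)}=\tan\phi-\frac{22\tan\phi}{1+12\tan^2\phi}.$$
Then
\begin{equation}\label{kappa}
\kappa=\frac{e^{-t}}{\sqrt{1+p^2}}\Bigl(p+\frac{\dot p}{1+p^2}\Bigr),\qquad
\mathbf n\cdot\nabla\log V=\frac{e^{-t}}{\sqrt{1+p^2}}\bigl((s-3)p-b(\phi)\bigr).
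\end{equation}
Thus we are led to the autonomous system
\begin{equation}\label{dyn}
\dot\phi=p,\qquad \dot p=(1+p^2)\bigl((s-4)p-b(\phi)\bigr),\qquad \dot s=2s,
\end{equation}
on $\{|\phi|<\pi/2\}$. The zeros of $b$ are $0$ and $\pm\phi_0$, and
\begin{equation}\label{bprime}
\tan\phi_0=\frac{\sqrt7}2,\qquad b'(0)=-21,\qquad b'(\phi_0)=\frac{21}4 .
\end{equation}
The curve is a graph over the $r$-axis as long as $(\phi,p)$ stays in
$$\mathcal G=\{(\phi,p):|\phi|<\pi/2,\ |\phi+\arctan p|<\pi/2\}.$$

\begin{lemma}\label{red}
Let $(\phi,p,e^{2t})$, $t\in\R$, solve \eqref{dyn}. Suppose that $(\phi,p)$ stays in a compact set $K\subset\mathcal G$, and that $|\phi|+|p|=O(e^{3t/2})$ as $t\to-\infty$. Then it defines a smooth entire solution $u=f(r)\eta(x/r)$ of \eqref{sys}, with $u(0)=0$, $Du(0)=0$ and $|Du|\le C(K)$.
\end{lemma}

\begin{proof}
We have $\dot r=e^t\sqrt{1+p^2}\cos(\phi+\arctan p)>0$, and $r$ is comparable to $e^t$. So $f$ is defined on $(0,\infty)$ and solves \eqref{fode}. The bound on $Du$ follows from $f/r=\tan\phi$ and $f'=\tan(\phi+\arctan p)$.

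As $r\to0$, these formulas and \eqref{kappa} give $f=O(r^{5/2})$, $f'=O(r^{3/2})$ and $f''=O(r^{1/2})$. Hence $u$ extends to a $C^2$ solution on $\R^4$ with $u(0)=0$ and $Du(0)=0$. Each $u^\alpha$ then solves a scalar linear elliptic equation with $C^1$ coefficients. Repeated use of Schauder theory shows that $u$ is smooth.
\end{proof}

Next let $M$ be a space-like self-shrinker with second fundamental form $B$. For a normal vector $Y$ we write $|Y|^2=-\ip YY$. The operator $\cL=\Delta-\ip X{\nabla\,\cdot\,}$ is symmetric with respect to $d\nu=e^{-z/2}d\mu$, where $d\mu=\sqrt{\det g}\,dx\le dx$. Put $y=|H|^2$. By \eqref{shr},
\begin{equation}\label{Lz}
\cL X=-X,\qquad \cL z=2n-2z,\qquad \nabla z=2X^T,\qquad |X^T|^2=z+y .
\end{equation}
In a local orthonormal tangent frame let $S_{ij}=-\ip H{B_{ij}}$, so that $\operatorname{tr}S=y$. Differentiating \eqref{shr} gives
$$\nabla^N_{e_i}H=B(e_i,X^T),\qquad \nabla_{e_i}X^T=e_i+S(e_i).$$
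By the Codazzi equation, $\Delta^NH=\nabla^N_{X^T}H+H+\sum S_{ij}B_{ij}$. Therefore (cf. \cite{LX,QS})
\begin{equation}\label{Ly0}
\nabla y=2S(X^T),\qquad \cL y=2|\nabla^NH|^2+2y+2|S|^2 .
\end{equation}
Since $|\nabla y|^2\le4y|\nabla^NH|^2$, at points where $y>0$ we get
\begin{equation}\label{Ly}
\cL y\ge\frac{|\nabla y|^2}{2y}+2y+2|S|^2 .
\end{equation}

\section{Non-linear entire solutions in Euclidean space}

By \eqref{bprime}, the origin is a hyperbolic equilibrium of \eqref{dyn}, with eigenvalues $3$, $-7$ and $2$. Its unstable subspace is $\{p=3\phi\}$. So its local unstable manifold is a smooth graph $p=\Psi(\phi,s)$.

Fix small numbers $\delta,\eps_0>0$. For $0\le\eps\le\eps_0$, let $(\phi_\eps,p_\eps,s_\eps)(\tau)$ be the orbit which passes through $(\delta,\Psi(\delta,\eps),\eps)$ at $\tau=0$. We call it the $\eps$-orbit. By the unstable manifold theorem, for $\tau\le0$ the point $(\phi_\eps,p_\eps)$ stays in a compact subset of $\mathcal G$ independent of $\eps$, and it is $O(e^{3\tau/2})$ as $\tau\to-\infty$. Also $s_\eps=\eps e^{2\tau}$. Thus for $\eps>0$ the variable of Section 2 is $t=\tau+\frac12\log\eps$. A dot now denotes $d/d\tau$.

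The function
$$E=\tfrac12\log(1+p^2)-\log G(\phi)\qquad\text{satisfies}\qquad \dot E=(s-4)p^2 .$$
It has a strict local minimum at $(\phi_0,0)$. We write $\xi=\phi-\phi_0$ and $\gamma=(\xi,p)$.

The $0$-orbit describes the entire minimal graph of \cite{XYZ}. We include a short proof of the properties that we need.

\begin{lemma}\label{minimal}
The $0$-orbit exists for all $\tau$, its projection $(\phi,p)$ stays in $\mathcal G$, and $\gamma\to0$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
Along this orbit $s=0$, so $E$ is non-increasing. It tends to $0$ as $\tau\to-\infty$, and the orbit is not constant. Hence $E\le-c<0$ for $\tau\ge0$, that is, $G(\phi)\ge e^c\sqrt{1+p^2}$. Since $G(0)=1$, $G(\pi/2)=0$ and $\phi=\delta$ at $\tau=0$, the point $(\phi,p)$ stays in a compact subset of $(0,\pi/2)\times\R$ for $\tau\ge0$. Its $\omega$-limit set is invariant and lies in $\{p=0\}$. So it is the point $(\phi_0,0)$.

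The orbit could leave $\mathcal G$ only at a point where $\phi+\arctan p=\pi/2$, that is, $p=\cot\phi$. At such a point
$$\frac d{d\tau}(\phi+\arctan p)=-3\cot\phi-\tan\phi+\frac{22\tan\phi}{1+12\tan^2\phi}<0,$$
because the last term is less than $2\cot\phi$. Hence there is no first such point.
\end{proof}

For $\eps>0$ let $\tau_\eps=\frac12\log(8/\eps)$ be the time at which $s_\eps=8$. The next lemma shows that $\gamma_\eps(\tau_\eps)$ spirals into $0$ as $\eps\to0$.

\begin{lemma}\label{inner}
{\rm(a)} For every $\sigma>0$ there are $T>0$ and $\eps_\sigma>0$ with the following property. If $0<\eps\le\eps_\sigma$, then $\tau_\eps>T$, the $\eps$-orbit exists up to time $\tau_\eps$, and $|\gamma_\eps|<\sigma$ on $[T,\tau_\eps]$.

\noindent{\rm(b)} There are positive numbers $a_j\to0$, defined for large $j$, such that for $\eps=a_j$ we have $\xi_\eps(\tau_\eps)=0$ and $(-1)^jp_\eps(\tau_\eps)>0$.
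\end{lemma}

\begin{proof}
(a) The half-line $\{\gamma=0,\ s>0\}$ is an orbit, and the passage from $s=4$ to $s=8$ takes a fixed time. So there is $\sigma'\in(0,\sigma)$ such that $|\gamma|<\sigma'$ at $s=4$ implies $|\gamma|<\sigma$ for $4\le s\le8$.

While $s\le4$, the function $E$ is non-increasing. So there is $\sigma''>0$ such that an orbit with $|\gamma|<\sigma''$ at a time when $s\le4$ keeps $|\gamma|<\sigma'$ until $s=4$. By Lemma \ref{minimal}, we can choose $T>0$ such that the $0$-orbit has $|\gamma(T)|<\sigma''$. For small $\eps$, the $\eps$-orbit exists on $[0,T]$ and satisfies $|\gamma_\eps(T)|<\sigma''$ and $s_\eps(T)<4$. This proves (a).

(b) By uniqueness, $\gamma_\eps$ never vanishes. Write $\xi=|\gamma|\sin\vartheta$ and $p=|\gamma|\cos\vartheta$. For $0\le s\le8$, \eqref{dyn} and \eqref{bprime} give
$$\dot\vartheta=\frac{p^2-\xi\dot p}{|\gamma|^2}=\frac{p^2+(4-s)\xi p+\frac{21}4\xi^2}{|\gamma|^2}+O(|\gamma|).$$
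The discriminant of the quadratic form is $(4-s)^2-21\le-5$. Hence, if $\sigma$ in (a) is small, then $\dot\vartheta_\eps\ge c>0$ on $[T,\tau_\eps]$, with $c$ independent of $\eps$.

Choose the branch of $\vartheta$ so that $\vartheta_\eps(T)$ is continuous on $[0,\eps_\sigma]$. Then $\vartheta_\eps(\tau_\eps)$ is continuous on $(0,\eps_\sigma]$. It is at least $\vartheta_\eps(T)+c(\tau_\eps-T)$, so it tends to $+\infty$ as $\eps\to0$. For each large $j$, choose $a_j$ at which it equals $j\pi$. Necessarily $a_j\to0$.
\end{proof}

In the region $s\ge8$ we use the variable $q=sp$. Fix $Q>0$ so small that
$$0<\phi_0+\xi<\pi/2\quad\text{and}\quad|b(\phi_0+\xi)|\le6|\xi|\qquad\text{for }|\xi|\le Q/12 .$$

\begin{lemma}\label{outer}
Consider an orbit of \eqref{dyn} with $(\xi,q,s)=(\xi_*,q_*,8)$ at time $\tau_*$, where $48|\xi_*|<Q$ and $|q_*|<Q$. Exactly one of the following holds.

\noindent{\rm(a)} The orbit exists for all $\tau\ge\tau_*$, and there $|q|\le48|\xi_*|$ and $|\xi|\le4|\xi_*|$.

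\noindent{\rm(b)} There is a first time after $\tau_*$ at which $|q|=Q$, and $\dot q\neq0$ at that time.

\noindent If $\xi_*=0$ and $q_*\ne0$, then {\rm(b)} holds, and at that time $q$ has the sign of $q_*$.
\end{lemma}

\begin{proof}
We have
$$\dot\xi=\frac qs,\qquad \dot q=2q+(1+p^2)\bigl((s-4)q-s\,b(\phi)\bigr).$$
Let $N(\tau)=\max_{[\tau_*,\tau]}|q|$. Since $\int_{\tau_*}^\infty s^{-1}d\tau=1/16$, we get
$$|\xi|\le|\xi_*|+N/16 .$$
In particular, the orbit can be continued as long as $N\le Q$. If $N$ never exceeds $48|\xi_*|$, then (a) holds.

Otherwise there is a time at which $48|\xi_*|<|q|=N<Q$. Whenever $48|\xi_*|<|q|=N\le Q$, we have $|\xi|\le|q|/12$, and hence
$$s|b(\phi)|\le s|q|/2\le(s-4)|q|,\qquad \frac d{d\tau}|q|\ge2|q| .$$
So from that time on $|q|=N$, and $q$ keeps its sign and grows exponentially until $|q|=Q$. This gives (b). If $\xi_*=0$ and $q_*\neq0$, the argument applies from $\tau=\tau_*$.
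\end{proof}

\noindent{\it Proof of Theorem \ref{thmA}.}
Fix $\sigma>0$ such that $48\sigma<Q$ and the closed disc of radius $10\sigma$ about $(\phi_0,0)$ lies in $\mathcal G\cap\{\phi>0\}$. Take $T$ and $\eps_\sigma$ from Lemma \ref{inner}. For $0<\eps\le\eps_\sigma$, Lemma \ref{outer} applies to the $\eps$-orbit with $\tau_*=\tau_\eps$.

Let $U^\pm$ be the set of $\eps\in(0,\eps_\sigma]$ for which alternative (b) holds with $q=\pm Q$. These sets are disjoint. They are relatively open, because the first crossing of $|q|=Q$ is transversal. For large $j$, Lemmas \ref{inner}(b) and \ref{outer} show that one of $a_j,a_{j+1}$ lies in $U^+$ and the other lies in $U^-$. An interval is connected, so there is a number $\eps_j$ between $a_j$ and $a_{j+1}$ for which alternative (a) holds. Clearly $\eps_j\to0$.

The $\eps_j$-orbit exists for all $\tau$. We claim that for large $j$ its projection stays in a compact subset of $\mathcal G$ independent of $j$. For $\tau\le0$ this holds by construction. On $[0,T]$ it follows from Lemma \ref{minimal} and continuous dependence. For $\tau\ge T$, Lemmas \ref{inner}(a) and \ref{outer}(a) give $|\xi|\le4\sigma$ and $|p|\le6\sigma$. So Lemma \ref{red} yields smooth entire solutions $u_j$ satisfying (i).

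As $\tau\to\infty$ we have $\dot\phi=q/s=O(e^{-2t})$. Hence $f_j/r=\tan\phi=c_j+O(r^{-2})$ for some $c_j>0$.

Now apply Lemmas \ref{inner}(a) and \ref{outer}(a) with an arbitrarily small $\tilde\sigma$ and the corresponding $\tilde T$. For large $j$ we get $|\phi-\phi_0|\le4\tilde\sigma$ on $\{\tau\ge\tilde T\}$. The remaining part of the graph lies in the ball of radius $\sqrt{\eps_j}\,e^{\tilde T}$, which tends to $0$. This proves (ii) and (iii).

Each $u_j$ is even and not identically zero, so it is not linear. The limit in (iii) is not differentiable at $0$, so infinitely many of the $u_j$ are distinct. For $n\ge4$ and $m\ge5$, take the maps $x\mapsto(u_j(x_1,\dots,x_4),0)$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{corA}.}
For $t<0$ let $w(x,t)=\sqrt{-2t}\,u_j(x/\sqrt{-2t})$. By \eqref{sys}, $w$ solves the graphical mean curvature flow $w_t=\sum g^{kl}(Dw)w_{kl}$, and $|Dw|\le\sup|Du_j|$. The graphs are the dilations by $\sqrt{-2t}$ of a non-flat submanifold, so their curvature blows up as $t\to0$. By (ii), $w(\cdot,t)$ converges to the singular cone $c_j|x|\,\eta(x/|x|)$. \qed

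\section{A monotone growth estimate in Euclidean space}

Let $L=\sum g^{ij}\partial_i\partial_j-x\cdot D+1$. By \eqref{sys}, $Lu^\alpha=0$. In Euclidean space we have $0<(g^{ij})\le I$.

\begin{lemma}\label{super}
Let $n\ge2$, $\frac12<\theta\le\frac35$ and $\rho=|x|^2-n+1$. Then $h=\rho^\theta$ satisfies $Lh<0$ on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Regard $h$ as a function of $r=|x|$. Since $h'>0$ and $0<(g^{ij})\le I$,
$$Lh\le\max\{h'',0\}+\Bigl(\frac{n-1}r-r\Bigr)h'+h=\max\{h'',0\}-(2\theta-1)h .$$
Moreover,
$$h''=2\theta\rho^{\theta-2}\bigl((2\theta-1)\rho-2(1-\theta)(n-1)\bigr).$$
If $\rho\le4$, then $h''\le0$. If $\rho>4$, then $h''\le2\theta(2\theta-1)h/\rho<(2\theta-1)h$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thmB}.}
Fix $R>\sqrt{n-1}$ and a unit vector $e\in\R^m$. Let $v=e\cdot u$, and let $h$ be as in Lemma \ref{super}. By \eqref{DWgrowth}, $v/h\to0$ at infinity.

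Suppose that $v/h$ has a positive maximum $c$ over $\{|x|\ge R\}$ at an interior point. There $v-ch$ has the maximum value $0$, so $L(v-ch)\le0$. But $L(v-ch)=-cLh>0$, a contradiction. Hence, for $|x|\ge R$,
$$e\cdot u(x)\le\Bigl(\frac{|x|^2-n+1}{R^2-n+1}\Bigr)^\theta\max_{|y|=R}|u(y)| .$$
Take the supremum over $e$ and let $\theta\to\frac12$. \qed

\section{A sharp Bernstein type result for space-like graphs in pseudo-Euclidean space}

Throughout this section $u$ is an entire space-like solution of \eqref{sys} with
$$\liminf_{|x|\to\infty}(|x|-|u(x)|)>0 .$$
Then $c|x|-C\le z\le|x|^2$ for some constants $c,C>0$. So $z$ is proper, it has a minimum $z_0\le0$, and it belongs to $L^2(\nu)$. Below, $C$ denotes constants which may depend on $u$ but not on $R$.

The first step is an upper bound for $y=|H|^2$ which needs no further hypothesis. It uses the trace of $S$ to improve a Cauchy inequality, as in the gradient estimates of Cheng--Yau \cite{CY} and Bartnik \cite{B}.

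\begin{lemma}\label{apriori}
For $R\ge1$ we have $\log(1+y)\le CR$ on $\{z\le R\}$.
\end{lemma}

\begin{proof}
For $z<2R$ let $\beta(z)=2z-16n\log(2R-z)$ and $k=\beta'(z)$. Then
$$k>2,\qquad \beta''=\frac{(k-2)^2}{16n}\le\frac{k^2}{16n}.$$
We may assume that $y$ does not vanish identically on $\{z<2R\}$. Then $\log y-\beta(z)$ attains its maximum over this set, at a point $P$ with $y(P)>0$. We claim that $y(P)\le CR$.

If $X^T(P)=0$, then $y(P)=-z(P)\le|z_0|$ by \eqref{Lz}. Suppose $X^T(P)\ne0$. At $P$ we have $\nabla y=ky\nabla z$, so \eqref{Ly0} gives $S(X^T)=kyX^T$. Thus $ky$ is an eigenvalue of $S$, and the other eigenvalues add up to $(1-k)y\neq0$. It follows that $n\ge2$ and
$$|S|^2\ge k^2y^2+\frac{(k-1)^2y^2}{n-1}\ge\Bigl(1+\frac1{4n}\Bigr)k^2y^2 .$$
Also $|\nabla y|^2=4k^2y^2(z+y)$ at $P$. By \eqref{Ly} and \eqref{Lz},
$$\cL\log y\ge\frac{2|S|^2}y-\frac{|\nabla y|^2}{2y^2}\ge k^2\Bigl(\frac y{2n}-2z\Bigr),$$
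$$\cL\beta(z)=4\beta''(z+y)+2k(n-z)\le k^2\Bigl(\frac{z+y}{4n}+n+|z|\Bigr).$$
Since $\cL\log y\le\cL\beta(z)$ at $P$, we obtain $y\le4n(4|z|+n)\le CR$ there. This proves the claim.

As $\beta$ is increasing, on $\{z\le R\}$ we get $\log y\le\log(CR)+\beta(R)-\beta(z_0)\le CR$.
\end{proof}

\begin{lemma}\label{liou}
Suppose that there is a smooth function $h$ on $M$ with $h\ge z/2$ and $\int_M|\nabla h|^2d\nu<\infty$. Then $u$ is linear.
\end{lemma}

\begin{proof}
For $R\ge1$ let $F=\log(1+y/R)$. We first show that
\begin{equation}\label{LF}
\cL F\ge\frac{2y}{R+y}\qquad\text{on }\{z\le2R\}.
\end{equation}
Where $y=0$, this follows from \eqref{Ly0}. Where $y>0$, \eqref{Ly} gives
$$(R+y)\cL F\ge2y+2|S|^2-\frac{y-R}{2y(y+R)}|\nabla y|^2 .$$
This proves \eqref{LF} if $y\le R$. If $y>R$, we use
$$|\nabla y|^2\le4|S|^2(z+y)\le4|S|^2(y+2R),\qquad (y-R)(y+2R)\le y(y+R).$$

Let $\zeta$ be the function of $h$ which is $1$ for $h\le R/2$, is $0$ for $h\ge R$, and is linear in between. Its support lies in the compact set $\{z\le2R\}$. On this set $1\le e^{F/R}\le C$ by Lemma \ref{apriori}. Integration by parts and the Cauchy inequality give
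\begin{align*}
\int_M\zeta^2e^{F/R}\cL F\,d\nu
&=-\int_Me^{F/R}\Bigl(\frac{\zeta^2|\nabla F|^2}R+2\zeta\ip{\nabla\zeta}{\nabla F}\Bigr)d\nu\\
&\le R\int_Me^{F/R}|\nabla\zeta|^2d\nu\le\frac CR\int_{\{h\ge R/2\}}|\nabla h|^2d\nu .
\end{align*}
With \eqref{LF}, this yields
$$\int_{\{h\le R/2\}}\frac{Ry}{R+y}\,d\nu\le C\int_{\{h\ge R/2\}}|\nabla h|^2d\nu .$$
As $R\to\infty$, the left side increases to $\int_My\,d\nu$ and the right side tends to $0$. Hence $H=0$, and so $X^N=0$, that is, $x\cdot Du=u$. A smooth map on $\R^n$ which is homogeneous of degree one is linear.
\end{proof}

To construct $h$, we use the fact that $z$ is a supremum of affine functions of $X$ on a space-like entire graph. This is the observation behind Fitzpatrick's convex representation of monotone operators \cite{F}.

\begin{lemma}\label{exh}
If $|x|-|u(x)|\to+\infty$, then there is a function $h$ as in Lemma \ref{liou}.
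\end{lemma}

\begin{proof}
Let $h_j$ solve
$$(3-\cL)h_j=3z\quad\text{in }B_j=\{|x|<j\},\qquad h_j=0\quad\text{on }\partial B_j .$$
Multiplying by $h_j$ and integrating, we get
$$\int_{B_j}\Bigl(|\nabla h_j|^2+\frac32h_j^2\Bigr)d\nu\le\frac32\int_Mz^2d\nu<\infty .$$
By interior estimates, a subsequence converges locally smoothly to a function $h$. By Fatou's lemma, $\int_M|\nabla h|^2d\nu<\infty$.

Fix $P\in M$ and let $Y=X(P)$. The map $u$ is $1$-Lipschitz, so $\ip{X-Y}{X-Y}\ge0$ on $M$. Hence, by \eqref{Lz}, the function $\ell=\frac32\ip XY-\ip YY$ satisfies
$$(3-\cL)\ell=3\bigl(2\ip XY-\ip YY\bigr)\le3z .$$
Choose $C_0$ so large that $\tilde z=z+C_0>0$ and $(3-\cL)\tilde z=5z+3C_0-2n\ge0$.

The function $\ell$ grows at most linearly, while $\tilde z/|x|\to\infty$ by hypothesis. So, for each $\eps>0$ and all large $j$, we have $h_j+\eps\tilde z\ge\ell$ on $\partial B_j$. By the maximum principle for $3-\cL$, the same holds in $B_j$. Letting $j\to\infty$ and then $\eps\to0$, we get $h(P)\ge\ell(P)=z(P)/2$.
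\end{proof}

\noindent{\it Proof of Theorem \ref{thmC}.}
In case (i), combine Lemmas \ref{exh} and \ref{liou}. In case (ii), take $h=z/2$ in Lemma \ref{liou}. This is allowed because $|\nabla h|^2=z+y$ is $\nu$-integrable. \qed

\begin{remark}\label{rem1}\rm
If $u(0)=0$, then $\max_{|x|=1}|u|<1$, and $|x|-|u(x)|\ge1-\max_{|x|=1}|u|>0$ for $|x|\ge1$. So the first condition in (ii) holds.

The eigenvalues of $g$ lie in $(0,1]$. Hence $y=\frac14|\nabla z|^2-z\le C(1+|x|)^2/\det g$, and
$$\int_My\,d\nu\le C\int_{\R^n}(1+|x|)\,|H|\,e^{-z/2}dx\le C\int_{\R^n}\frac{(1+|x|)^2}{\sqrt{\det g}}\,e^{-z/2}dx .$$
Recall that $z\ge c|x|-C$. Thus (ii) holds if $u(0)=0$ and $\log\det g=o(|x|)$, which is the hypothesis of \cite{DW}. It also holds if $\liminf(|x|-|u|)>0$ and $|H|^2\le Ce^{\alpha z}$ for some $\alpha<1$.
\end{remark}

\begin{remark}\label{rem2}\rm
The following example (cf. \cite{HOW}) shows that condition (i) and the last criterion are sharp. Let $n=m=1$ and $a>0$. With $u'=\tanh\omega$, equation \eqref{sys} becomes $\omega'=x\tanh\omega-u$. So the solution with $u(0)=-a$ and $u'(0)=0$ is entire, even and space-like.

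The function $\psi=xu'-u$ satisfies $\psi'=x(1-u'^2)\psi$, so $\psi\ge a$. Hence $\omega\ge ax$ for $x\ge0$, and
$$\lim_{|x|\to\infty}(|x|-|u|)=a+\int_0^\infty(1-u')\,dx\in(a,\infty).$$
Moreover, $|H|^2=\psi^2/(1-u'^2)$ satisfies $(\log|H|^2)'=z'$, so $|H|^2=a^2e^{a^2}e^z$.

By adding trivial variables and components, we obtain for all $n$, $m$ and $a>0$ a non-linear entire solution with $\liminf(|x|-|u|)\ge a$ and $|H|^2\le Ce^z$.
\end{remark}

\end{document}
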